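\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\esc}[2]{\langle #1,#2\rangle}
\newcommand{\LL}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{coro}[proposition]{Corollary}
\newtheorem*{teo}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Linked canal surfaces and the volume of submanifolds in de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which pairs of numbers are the lengths in de Sitter space of two disjoint linked regular canals, and we solve the same problem for families of spheres of any dimension. The extremal pairs are the two canals of a Dupin cyclide. This is a sharp M\"obius invariant version of Gehring's link theorem. The method also gives sharp inequalities for arbitrary linked domains with the Kulkarni--Pinkall metric, and for the total conformal torsion of linked curves.
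\end{abstract}

\section{Introduction}
Let a ball travel in $3$-space, with center $m(t)$ and radius $r(t)$, until it is back at its initial position. If the boundary spheres have an immersed envelope, one speaks of a closed {\em regular canal}. The angles between consecutive spheres add up to its {\em length}
\[
\ell=\int\frac{\sqrt{|m'|^2-r'^2}}{r}\,dt .
\]
For a tube of constant radius this is the length of the core divided by the radius. In general $\ell$ is the length of the curve drawn by the spheres in de Sitter space, so it is a M\"obius invariant. Langevin and Solanes \cite{LS} proved that $\ell>2\pi$, and that the constant is optimal. This is a Fenchel theorem for M\"obius geometry, and it leads one to ask how much topology the length can detect.

In Euclidean space, the basic sharp result of that kind is the solution of Gehring's link problem: two linked curves at distance $1$ both have length at least $2\pi$. It is due to Ortel (cf.\ \cite{CFKSW}), and in higher dimensions to Gage \cite{Gage} and Bombieri and Simon \cite{BS}. In M\"obius geometry there are sharp results for linked {\em curves}. The round Hopf link minimizes the zone modulus of Langevin and Moniot \cite{LM,Mon}, and also the cross energy, by the theorem of Agol, Marques and Neves \cite{AMN}. Less is known for linked {\em solids}. Gehring \cite{Geh} compared the conformal capacity of a solid torus with that of its complement, and found the sharp relation under rotational symmetry. Freedman and He \cite{FH} obtained non-sharp bounds without symmetry, and the Clifford torus is conjectured to be extremal (cf.\ \cite{GP}). We do not settle that conjecture. We solve the corresponding problem for the length of canals, with no symmetry assumption and in all dimensions. Let $\omega_k$ be the volume of the unit $k$-sphere.

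\begin{teo}
Suppose that two closed regular canals in $\Sp^3$ sweep out disjoint open solids and have non-zero linking number. Then their lengths satisfy
\[
\Big(\frac{2\pi}{\ell_1}\Big)^2+\Big(\frac{2\pi}{\ell_2}\Big)^2\leq 1 .
\]
More generally, if two such canals in $\Sp^n$ depend on $k_1,k_2\geq1$ parameters, with $k_1+k_2=n-1$, then their volumes in de Sitter space satisfy
\[
\Big(\frac{\omega_{k_1}}{V_1}\Big)^{2/k_1}+\Big(\frac{\omega_{k_2}}{V_2}\Big)^{2/k_2}\leq 1 .
\]
Equality holds exactly for the two canals of a Dupin cyclide.
\end{teo}

Each canal may be knotted and may intersect itself. Every pair of volumes allowed by the inequality occurs. In $\Sp^3$ it follows that $\ell_1+\ell_2\geq4\sqrt2\,\pi$, with equality only for the Clifford torus and its M\"obius images.

The method is not limited to canals. Every domain of $\Sp^n$ omitting two points carries a M\"obius invariant metric, defined by Kulkarni and Pinkall \cite{KP}. We find the sharp relation between the volumes of two linked submanifolds lying in {\em arbitrary} disjoint domains (Theorem \ref{domains}). For curves in $\Sp^3$ it reads
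\[
(L_1-2\pi)(L_2-2\pi)\geq 8\pi^2 ,
\]
and the cyclides are again the only extremals. Finally, osculating spheres give an application to the conformal torsion of curves.

The proofs rest on a M\"obius invariant of families of balls, which we call the {\em thickness} $\rho$. We show that a $k$-parameter canal has volume at least $\omega_k/\sin^k\rho$, and that $\rho_1+\rho_2\leq\pi/2$ for disjoint linked families. The latter is a conformal counterpart of the fact that linked subsets of the round sphere are at most $\pi/2$ apart (cf.\ \cite{Ge}). Two ideas are borrowed. Comparing a canal with its centers in a well chosen metric is the strategy of \cite{HP} and \cite{LS}. Looking for a point from which a cycle has large visual volume is the idea behind the Euclidean link theorem; for this, and for the use of sweepouts, see Gromov \cite[\S 8 and Appendix 1]{Gr}.

\section{Preliminaries}
We use the light cone model of M\"obius geometry (cf.\ \cite{HJ}). Let $n\geq3$ and give $\R^{n+2}$ the form
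\[
\esc{x}{y}=x_1y_1+\dots+x_{n+1}y_{n+1}-x_{n+2}y_{n+2}.
\]
Let $J=\{\esc{x}{x}\leq0,\ x_{n+2}\geq0\}$ be the solid future cone. The points of $\Sp^n$ are the null rays $[\gamma]\subset J$, and M\"obius transformations are the linear isometries preserving $J$. Hyperbolic space and de Sitter space are
\[
\Hy=\{p\in J\ |\ \esc{p}{p}=-1\},\qquad \LL=\{\sigma\ |\ \esc{\sigma}{\sigma}=1\}.
\]
A point $\sigma\in\LL$ stands for the open ball $\{[\gamma]\ |\ \esc{\sigma}{\gamma}>0\}$.

Each $p\in\Hy$ defines a round metric on $\Sp^n$, which we call {\em the metric $p$}. It is obtained by identifying a unit vector $m\in p^\bot$ with $[p+m]$. In this metric, the ball of center $m$ and radius $r\in(0,\pi)$ is
\begin{equation}\label{ball}
\sigma=\frac{m+\cos r\ p}{\sin r},\qquad\text{so that}\quad -\esc{\sigma}{p}=\cot r .
\end{equation}
If $y\neq0$ is not time-like, we write $y_p$ for its orthogonal projection to $p^\bot$, scaled to have unit length. Thus $\sigma_p$ is the center of the ball $\sigma$, and for null $\gamma\in J$ the vector $\gamma_p$ represents $[\gamma]$. The centers of two disjoint balls are at a distance $d\geq r_1+r_2$. Hence, for disjoint balls,
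\begin{equation}\label{disjoint}
\esc{\sigma_1}{\sigma_2}=\frac{\cos d-\cos r_1\cos r_2}{\sin r_1\sin r_2}\leq-1 .
\end{equation}

\begin{definition}
A {\em family} of balls is a continuous map $\sigma:M\to\LL$, where $M$ is a closed connected oriented smooth manifold of dimension $k$, with $1\leq k\leq n-2$. It is {\em proper} if the closures of its balls do not cover $\Sp^n$. We put
\[
u_\sigma(p)=\min_{x\in M}\big(-\esc{\sigma(x)}{p}\big),\qquad p\in\Hy .
\]
\end{definition}
By \eqref{ball}, $u_\sigma(p)$ is the cotangent of the largest radius of the family in the metric $p$. If $\sigma$ is proper, then $\esc{\sigma}{\gamma}<0$ on $M$ for some null $\gamma\in J$. Moving $\gamma$ slightly into the cone, we find $o\in\Hy$ with $u_\sigma(o)>0$.

Two families $\sigma_i:M_i^{k_i}\to\LL$ are {\em disjoint} if no ball of the first meets a ball of the second. Then both are proper. They are {\em linked} if moreover $k_1+k_2=n-1$ and their centers have non-zero linking number in $\Sp^n$. Any other continuous choice of a point in each ball can be slid to the center along a radius. It therefore gives the same linking number, and the metric plays no role.

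\medskip
A {\em canal} is a family $\sigma$ which is a smooth space-like immersion. Let $g$ be the induced metric on $M$, let $\vol(\sigma)$ be its volume, and let $\II=\nabla d\sigma+g\,\sigma$ be the second fundamental form in $\LL$. For $p\in\Hy$ and $f=-\esc{\sigma}{p}$ we have $\sigma=\sqrt{1+f^2}\,\sigma_p+fp$. Differentiation gives
\begin{equation}\label{formulas}
\esc{d\sigma_p}{d\sigma_p}=\frac{g}{1+f^2}+\frac{df\otimes df}{(1+f^2)^2},\qquad
\nabla^2f+fg=-\esc{\II}{p}.
\end{equation}
In particular the centers $\sigma_p$ form an immersed submanifold of the unit sphere. Volumes of immersions are always counted with multiplicity.

The characteristic spheres of a canal form a bundle
\[
\mathcal E=\{(x,[\gamma])\in M\times\Sp^n\ |\ \gamma\perp\sigma(x),\ \gamma\perp d\sigma(T_xM)\}
\]
over $M$, with fiber $\Sp^{n-k-1}$. The {\em envelope} is the projection $\mathcal E\to\Sp^n$.

\begin{definition}
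A canal is {\em regular} if its envelope is an immersion. It is {\em almost regular} if $\II(v,v)$ is neither zero nor space-like for $v\neq0$.
\end{definition}
For $k=1$ these are the notions used in \cite{LS}, and the next statement is known (cf.\ \cite{HP}).

\begin{proposition}\label{future}
If a proper canal is regular or almost regular, then $\II(v,v)\in J$ for every tangent vector $v$.
\end{proposition}
\begin{proof}
Differentiating the equations of $\mathcal E$ with $\gamma$ fixed, we see that $(v,0)$ is tangent to $\mathcal E$ iff $\esc{\II(v,\cdot)}{\gamma}=0$. So the canal is regular iff the form $\esc{\II}{\gamma}$ is non-degenerate everywhere on $\mathcal E$. Assume this, and take $[\gamma]$ in the boundary of the union of the closed balls. The function $\esc{\sigma}{\gamma}$ has maximum $0$, attained at some $x$. Then $(x,[\gamma])\in\mathcal E$, and the Hessian $\esc{\II}{\gamma}$ is negative definite there. Since $\mathcal E$ is connected, the form is negative definite on all of $\mathcal E$. Thus, for $v\neq0$, the normal vector $\II(v,v)$ has negative product with every future null normal vector. Hence it lies in the interior of $J$.

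For an almost regular canal, take $o$ with $u_\sigma(o)>0$. At a minimum of $-\esc{\sigma}{o}$, the form $-\esc{\II}{o}$ is positive definite by \eqref{formulas}. So $\II(v,v)\in J$ at this point, and by connectedness everywhere.
\end{proof}

We will need Almgren's theorem on the width of the sphere, in the following special case. See \cite{Alm,Pitts}, \cite[Appendix 1, (F)]{Gr}, and \cite{Guth} for an account of the statement.

\begin{theorem}[Almgren]\label{almgren}
Let $F^{n-k}$ and $M^k$ be closed oriented manifolds, and let $G$ be a smooth map of non-zero degree from $F\times M$ to the unit $n$-sphere. Then $\vol(G(q,\cdot))\geq\omega_k$ for some $q\in F$.
\end{theorem}

For $k=1$, which is all we need in $\Sp^3$, this is elementary. A closed curve shorter than $2\pi$ lies in an open hemisphere. If all the curves $G(q,\cdot)$ were that short, a partition of unity would give a continuous choice of such hemispheres. Then $G$ would factor through $F$ up to homotopy, and have degree zero.

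\section{Examples}\label{examples}
Take $p\in\Hy$, a subspace $E\subset p^\bot$ of dimension $k+1$, and $r\in(0,\pi/2)$. The family
\begin{equation}\label{tube}
\sigma(e)=\frac{e+\cos r\ p}{\sin r},\qquad e\in E,\quad |e|=1,
\end{equation}
or any reparametrization of it by a diffeomorphism, will be called a {\em round tube} of radius $r$. For unit $v$ we have $\II(v,v)=\cot r\,(p+\cos r\ e)$, which is time-like. So this is a regular canal, and its volume is $\omega_k/\sin^kr$.

Consider now an orthogonal splitting $p^\bot=E_1\oplus E_2$ with $\dim E_i=k_i+1$. The two round tubes of radii $r_1,r_2$ are disjoint and linked as soon as $r_1+r_2\leq\pi/2$, that is, as soon as $\sin^2r_1+\sin^2r_2\leq1$. They realize all the pairs of volumes allowed by the theorem in the introduction. When $r_1+r_2=\pi/2$, the tubes have the same envelope $\Sp^{k_1}(\cos r_1)\times\Sp^{k_2}(\sin r_1)$ and fill its two sides. We then call them {\em the two canals of a Dupin cyclide}. In $\Sp^3$ these cyclides are the M\"obius images of the embedded circular tori of revolution, and $r_1=\pi/4$ gives the Clifford torus.

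Neither linking nor regularity can be dropped from the theorem. A round tube in $\Sp^3$ with radius close to $\pi/2$ has length close to $2\pi$, and a M\"obius transformation puts it inside any given ball. So two unlinked canals can both be almost as short as $2\pi$. Next, keep the centers on a great circle with arc-length $t$, and let the radius oscillate in $(r_1-\epsilon,r_1)$, with $|r'|<1$ and $|r'|$ close to $1$ most of the time. This singular canal still links the tube of radius $r_2$, but its length $\int\sqrt{1-r'^2}/\sin r\,dt$ is arbitrarily small.

\section{Volume of canals}
Let $\sigma:M\to\LL$ be a proper family, and let $P$ be the convex hull of $\sigma(M)$ in $\R^{n+2}$. The cycle $\sigma$ bounds in $P$, but a chain filling it may be forced to enter the cone $J$. We measure how deep it has to go. Homology has rational coefficients throughout.

\begin{definition}
For $b>0$ let $P(b)=\{z\in P\ |\ \esc{z}{z}>-b^2\}$. The {\em thickness} $\rho(\sigma)\in(0,\pi/2]$ is given by
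\[
\cot\rho(\sigma)=\inf\{b>0\ |\ \sigma_*[M]=0\text{ in }H_k(P(b))\}.
\]
\end{definition}
The infimum is finite because $P$ is compact, and it is clearly M\"obius invariant. For the round tube \eqref{tube}, $P$ is a flat disc centered at $\cot r\ p$. The set $P(b)$ is the whole disc if $b>\cot r$, and misses the center otherwise. So the thickness of a round tube is its radius.

\medskip
We bound the volume of a canal in two steps. First we compare it with the volume of the centers, and then we choose the metric. The comparison fails pointwise, and it is the only place where regularity is used.

\begin{lemma}\label{centers}
Let $\sigma$ be a canal with $\II(v,v)\in J$ for all $v$. Suppose that its largest radius in the metric $p$ is $r<\pi/2$. Then
\[
\vol(\sigma_p)\leq\sin^kr\ \vol(\sigma),
\]
and equality implies that all the balls have radius $r$.
\end{lemma}
\begin{proof}
Put $f=-\esc{\sigma}{p}\geq\cot r>0$. By \eqref{formulas}, the form $h=\nabla^2f+fg$ is positive semidefinite. Let
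\[
w=\sqrt{f^2+|\nabla f|^2},\quad Y=\frac{\nabla f}{w},\quad s=|Y|^2,\quad \mu=\frac1{1+f^2},\quad c=\sin^kr .
\]
Then $f/w=\sqrt{1-s}$ and $\mu^{k/2}\leq c$. By \eqref{formulas}, the Jacobian of $\sigma_p$ is
\[
j=\mu^{k/2}\sqrt{1+\mu|\nabla f|^2}=\mu^{k/2}\sqrt{\frac{1-\mu s}{1-s}} .
\]
We look for a vector field whose divergence is at least $j-c$. From $dw=h(Y,\cdot)$ we get
\[
\nabla_vY=-\sqrt{1-s}\ v+\frac{hv-h(Y,v)Y}{w},
\]
where $h$ is also viewed as an endomorphism. Hence, for any smooth function $\Psi(s,f)$,
\begin{equation}\label{divergence}
\dv(\Psi Y)=-\sqrt{1-s}\,(k\Psi+2s\Psi_s)+\frac{s\,f\,\Psi_f}{\sqrt{1-s}}+Q,
\end{equation}
where
\[
w\,Q=\Psi\big(\tr h-h(Y,Y)\big)+2(1-s)\Psi_s\,h(Y,Y).
\]
We choose
\[
\Psi=c\,\varphi(s)-\mu^{k/2}\varphi(\mu s),\qquad \varphi(s)=\int_0^1\frac{\tau^{k-1}\,d\tau}{\sqrt{1-s\tau^2}} .
\]
Integrating the $\tau$-derivative of $\tau^k/\sqrt{1-s\tau^2}$ gives $k\varphi+2s\varphi'=1/\sqrt{1-s}$. Together with $f\mu_f=-2\mu(1-\mu)$, this yields
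\[
k\Psi+2s\Psi_s=\frac{c}{\sqrt{1-s}}-\frac{\mu^{k/2}}{\sqrt{1-\mu s}},\qquad
f\,\Psi_f=\frac{(1-\mu)\mu^{k/2}}{\sqrt{1-\mu s}} .
\]
So \eqref{divergence} becomes $\dv(\Psi Y)=j-c+Q$, and therefore
\[
c\,\vol(\sigma)-\vol(\sigma_p)=\int_MQ .
\]
Both $\varphi$ and $\varphi'$ are positive and increasing on $[0,1)$. As $\mu<1$ and $\mu^{k/2}\leq c$, we have $\Psi\geq0$ and $\Psi_s\geq0$. Also $0\leq h(Y,Y)\leq s\tr h$. Thus
\[
w\,Q\geq(1-s)\,\Psi\tr h\geq0,
\]
which proves the inequality.

In case of equality, $\tr h$ vanishes on the open set $\{f>\cot r\}$, because $\Psi>0$ there. If this set were not empty it would have a boundary point, where $\tr h=0$ by continuity. But that point is a minimum of $f$, so $\tr h\geq kf>0$ there. Hence $f$ is constant.
\end{proof}

For the next two statements, $\sigma$ is any proper family with $a=\cot\rho(\sigma)>0$, and $y:M\to\R^{n+2}$ is a smooth map such that
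\begin{equation}\label{companion}
\esc{y}{y}\geq0,\qquad y-\sigma\in J .
\end{equation}
For canals we will take $y=\sigma$. Another choice will be needed in Section \ref{sectiondomains}.

Fix $o\in\Hy$ with $u_\sigma(o)>0$, and identify $o^\bot$ with $\R^{n+1}$. The open unit ball is the Klein model of $\Hy$, through $p(q)=(o+q)/\sqrt{1-|q|^2}$. By \eqref{companion} we can write
\[
y=\lambda\,(o+\hat y),\qquad 0<\lambda\leq L,\qquad |\hat y|\geq1,
\]
with $L$ a constant. Let $K\subset\R^{n+1}$ be the convex hull of $\hat y(M)$. Choose $\theta\in(0,1)$ with $L\sqrt{1-\theta^2}<a/2$, let $D=\{|q|\leq\theta\}$, and consider the compact sets
\[
Z_b=\{q\in K\cap D\ |\ u_\sigma(p(q))\geq b\}.
\]

\begin{lemma}\label{cycle}
The set $Z_a$ lies in the interior of $D$. For every open set $O$ with $Z_a\subset O\subset D$ there are a closed oriented manifold $F^{n-k}$ and a smooth map $F\to O\cup(\R^{n+1}\setminus K)$ having non-zero linking number with $\hat y$.
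\end{lemma}
\begin{proof}
Let $\psi:\R^{n+1}\to D$ be the radial retraction. If $q\in K$ and $|q|\geq\theta$, there is $x\in M$ with $\hat y(x)\cdot\psi(q)\geq q\cdot\psi(q)\geq\theta^2$. For every such $x$, \eqref{companion} gives
\begin{equation}\label{far}
-\esc{\sigma(x)}{p(\psi(q))}\leq-\esc{y(x)}{p(\psi(q))}
=\lambda(x)\frac{1-\hat y(x)\cdot\psi(q)}{\sqrt{1-\theta^2}}<\frac a2 .
\end{equation}
In particular $Z_a$ misses $\partial D$.

The sets $Z_b$ decrease to $Z_a$ as $b$ increases to $a$. So we can fix $b\in(a/2,a)$ with $Z_b\subset O$. We claim that $\hat y$ does not bound in $K\setminus Z_b$. By \eqref{far} and the definition of $Z_b$, the relatively open sets
\[
U_x=\{q\in K\ |\ -\esc{\sigma(x)}{p(\psi(q))}<b\},\qquad x\in M,
\]
cover $K\setminus Z_b$, and $\hat y(x)\in U_x$. Averaging the vectors $\sigma(x)$ with a subordinate partition of unity, we get a continuous map $\phi:K\setminus Z_b\to P$ such that $\phi(q)$ belongs to the convex set
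\[
N_q=\{z\in P\ |\ -\esc{z}{p(\psi(q))}<b\}.
\]
Now $N_q\subset P(b)$. Indeed, a time-like $z\in P$ lies in $J$ because $\esc{z}{o}<0$, and then $\sqrt{-\esc{z}{z}}\leq-\esc{z}{p}$ for every $p\in\Hy$. So $\phi$ takes values in $P(b)$. Both $\phi(\hat y(x))$ and $\sigma(x)$ lie in $N_{\hat y(x)}$, so $\phi\circ\hat y$ is homotopic to $\sigma$ in $P(b)$. As $b<a$, the cycle $\sigma$ does not bound in $P(b)$, and the claim follows.

Let $\nu:\R^{n+1}\to K$ be the nearest point projection. The open set $\nu^{-1}(K\setminus Z_b)$ retracts onto $K\setminus Z_b$, so $\hat y$ does not bound in it. It contains the compact set $K\setminus O$, and hence a compact polyhedral neighborhood $W$ of $K\setminus O$. Then $\hat y$ represents a non-zero class of $H_k(W)$. By Alexander duality, some $(n-k)$-cycle in $\R^{n+1}\setminus W$ has non-zero linking number with $\hat y$. By Thom's theorem \cite{Thom}, a non-zero multiple of this cycle is represented by a smooth map from a closed oriented manifold.
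\end{proof}

The next proposition provides the metric. In it, no ball is larger than the thickness, and yet $y_p$ has at least the volume of an equator.

\begin{proposition}\label{metric}
Suppose that $y_p$ is an immersion for every $p\in\Hy$. Then there is a metric $p$ in which all the balls of $\sigma$ have radius at most $\rho(\sigma)$, and in which either $\vol(y_p)>\omega_k$, or $y_p$ is a diffeomorphism onto a great $k$-sphere.
\end{proposition}
\begin{proof}
Assume the contrary. Then for each $q\in Z_a$ the immersion $y_{p(q)}$ has volume at most $\omega_k$, and it is not minimal. Indeed, a minimal immersion of $M$ in the unit sphere has volume at least $\omega_k$, with equality only for a diffeomorphism onto a great sphere (cf.\ \cite{Chen}). We will construct a map contradicting Theorem \ref{almgren}.

Let $A_q$, $q\in\R^{n+1}$, be a smooth field of positive definite symmetric matrices such that $A_q^2$ is the matrix of the hyperbolic metric for $q\in D$. For $q\notin\hat y(M)$ put
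\[
G_0(q,x)=\frac{A_q(\hat y(x)-q)}{|A_q(\hat y(x)-q)|}.
\]
In the Klein model, the unit tangent vector $y_{p(q)}(x)$ of $\Hy$ points from $q$ towards $\hat y(x)$. So for $q\in D$ the immersion $G_0(q,\cdot)$ is congruent to $y_{p(q)}$.

Let the immersions $G_0(q,\cdot)$, $q\in D$, evolve by mean curvature in the unit sphere. As $D$ is compact, the flows exist up to a common time $\epsilon>0$, and the result $G_\epsilon(q,\cdot)$ depends smoothly on $q$. The flow strictly decreases the volume of a non-minimal immersion. Hence $Z_a$ is contained in the open set
\[
O=\{q\in\mathrm{int}\,D\ |\ \vol(G_\epsilon(q,\cdot))<\omega_k\}.
\]

If $q\notin K$, a hyperplane separates $q$ from $\hat y(M)$, so $G_0(q,M)$ lies in an open hemisphere. By a partition of unity, its pole $e(q)$ can be chosen smooth on $\R^{n+1}\setminus K$. For $q\in D\setminus K$, the same hemisphere contains $G_t(q,M)$ for $0\leq t\leq\epsilon$. This follows from the maximum principle, since $v=e(q)\cdot G_t(q,\cdot)$ satisfies $\partial_tv=\Delta v+kv$. For $\chi\in[0,1]$, let $\kappa_{e,\chi}=\exp_e\circ\,(\chi\exp_e^{-1})$ be the radial contraction of the open hemisphere with pole $e$. It does not increase lengths, because $\sin(\chi d)\leq\sin d$ for $0\leq d\leq\pi/2$.

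Take a smooth partition of unity $\chi,1-\chi$ on $O\cup(\R^{n+1}\setminus K)$, subordinate to $O$ and $\R^{n+1}\setminus K$ respectively. On this union, define
\[
G(q,\cdot)=
\begin{cases}
G_\epsilon(q,\cdot)& \text{if } q\in O\cap K,\\
\kappa_{e(q),\chi(q)}\circ G_\epsilon(q,\cdot)& \text{if } q\in O\setminus K,\\
e(q)& \text{if } q\notin O .
\end{cases}
\]
Then $G$ is smooth, and $\vol(G(q,\cdot))<\omega_k$ for every $q$. Deforming first $\epsilon$ to $0$, then $\chi$ to $1$, and then $A_q$ to the identity, we get a homotopy from $G$ to the Gauss map $(\hat y(x)-q)/|\hat y(x)-q|$. Now let $q$ run over the manifold $F$ of Lemma \ref{cycle}. Up to sign, the degree of $G$ on $F\times M$ is the linking number of $F$ and $\hat y$, which is not zero. This contradicts Theorem \ref{almgren}.
\end{proof}

\begin{theorem}\label{volume}
Let $\sigma:M^k\to\LL$ be a proper canal, regular or almost regular, of thickness $\rho<\pi/2$. Then
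\[
\vol(\sigma)\geq\frac{\omega_k}{\sin^k\rho},
\]
with equality iff $\sigma$ is a round tube.
\end{theorem}
\begin{proof}
Apply Proposition \ref{metric} with $y=\sigma$, and let $r\leq\rho$ be the largest radius in the resulting metric $p$. By Proposition \ref{future} and Lemma \ref{centers},
\[
\omega_k\leq\vol(\sigma_p)\leq\sin^kr\ \vol(\sigma)\leq\sin^k\rho\ \vol(\sigma).
\]
If equality holds, then $\sigma_p$ is a diffeomorphism onto a great sphere and the radius is constant. So $\sigma$ is a round tube. Round tubes give equality, since their thickness is their radius.
\end{proof}

\begin{remark}
The weaker bound $\vol(\sigma)\geq\omega_k$ holds for every almost regular canal, proper or not. For $k=1$ it is the theorem of \cite{LS}, which is valid for all $n$. For $k\geq2$, every tangent plane has an orthonormal basis $v,w$ with $\esc{\II(v,w)}{p}=0$, where $p\in\Hy$ is fixed. So its curvature is
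\[
1+\esc{\II(v,v)}{\II(w,w)}-\esc{\II(v,w)}{\II(v,w)}\leq1 .
\]
Closed geodesics of $M$ are almost regular canals, and have length at least $2\pi$. By Klingenberg's lemma the injectivity radius is at least $\pi$, and G\"unther's comparison theorem gives the bound. Compare \cite{CD} for duals of convex polyhedra.
\end{remark}

\section{Linked canals}
We now show that two linked families cannot both be thick. No differentiability is needed for this.

\begin{lemma}\label{crossing}
Let $\sigma_1,\sigma_2$ be disjoint linked families with convex hulls $P_1,P_2$, and let $C_i$ be a chain in $P_i$ bounded by $\sigma_i$. Then some point $z_1$ of $C_1$ is a positive multiple of a point $z_2$ of $C_2$. These vectors are time-like, and
\begin{equation}\label{product}
\esc{z_1}{z_1}\esc{z_2}{z_2}\geq1 .
\end{equation}
\end{lemma}
\begin{proof}
Fix $p\in\Hy$. Let $m$ be the center of a ball $\sigma_1(x)$. It lies outside the closure of every ball of $\sigma_2$, so the linear function $\esc{p+m}{\cdot}$ is negative on $P_2$. On the other hand this function is non-negative on the half-lines
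\[
\{\sigma_1(x)-tp\ |\ t\geq0\}\qquad\text{and}\qquad\{-tp\ |\ t\geq0\}.
\]
So $P_2$ contains no positive multiple of a point of these half-lines. The same holds with the indices exchanged.

On the complement of $\{-tp\ |\ t\geq0\}$, consider the map to $p^\bot$ given by
\[
\Pi(v+tp)=\frac{v}{t+\sqrt{t^2+|v|^2}},\qquad v\in p^\bot .
\]
It is a stereographic projection of the sphere of rays of $\R^{n+2}$, so its fibers are the rays. It sends $\{\sigma_i(x)-tp\ |\ t\geq0\}$ to a radial half-line going to infinity in the direction of the center of $\sigma_i(x)$. Take a large ball $B\subset p^\bot$, centered at $0$, with $\Pi(P_1\cup P_2)$ in its interior. Add to $\Pi(C_i)$ the cylinder formed by these half-lines, cut off at $\partial B$. We obtain two chains in $B$ whose boundaries are the two cycles of centers, scaled to lie in $\partial B$. Since these cycles have non-zero linking number, the chains intersect.

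The two cylinders are disjoint, because disjoint balls have different centers. By the first paragraph, the cylinder of each family misses the projected convex hull of the other. Therefore $\Pi(C_1)$ meets $\Pi(C_2)$, which gives $z_1$ and $z_2$. By \eqref{disjoint} and bilinearity, $\esc{z_1}{z_2}\leq-1$. As $z_1,z_2$ are positively proportional, they are time-like and satisfy \eqref{product}.
\end{proof}

\begin{proposition}\label{thickness}
The thicknesses of two disjoint linked families satisfy
\[
\rho_1+\rho_2\leq\frac\pi2 .
\]
If equality holds and both families are round tubes, they are the two canals of a Dupin cyclide.
\end{proposition}
\begin{proof}
Put $a_i=\cot\rho_i$. For any $b_i>a_i$ we can take $C_i$ in $P_i(b_i)$, and then \eqref{product} gives $b_1b_2>1$. So $a_1a_2\geq1$, which is the inequality.

Suppose that $a_1a_2=1$, and that $\sigma_i$ is the round tube defined by $p_i$, $E_i$ and $\rho_i$. The points given by Lemma \ref{crossing} have the form $z_i=a_ip_i+v_i$ with $v_i\in E_i$. Thus $(a_1^2-|v_1|^2)(a_2^2-|v_2|^2)\geq1$, and both factors are positive. This forces $v_1=v_2=0$, and hence $p_1=p_2$. Now \eqref{disjoint} says that $\esc{e_1}{e_2}\leq0$ for all unit vectors $e_i\in E_i$. So $E_1\perp E_2$.
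\end{proof}

\begin{theorem}\label{main}
Let $\sigma_i:M_i^{k_i}\to\LL$, $i=1,2$, be disjoint linked canals, each of them regular or almost regular. Then
\[
\Big(\frac{\omega_{k_1}}{\vol(\sigma_1)}\Big)^{2/k_1}+\Big(\frac{\omega_{k_2}}{\vol(\sigma_2)}\Big)^{2/k_2}\leq1 .
\]
Equality holds iff they are the two canals of a Dupin cyclide.
\end{theorem}
\begin{proof}
By Proposition \ref{thickness} we have $\rho_1+\rho_2\leq\pi/2$, and in particular $\rho_i<\pi/2$. By Theorem \ref{volume}, the left hand side is at most $\sin^2\rho_1+\sin^2\rho_2\leq1$. In case of equality, both canals are round tubes and $\rho_1+\rho_2=\pi/2$, so the second part of Proposition \ref{thickness} applies. The converse was seen in Section \ref{examples}.
\end{proof}

The inequality between the arithmetic and geometric means now identifies the shortest link of canals.

\begin{coro}
Two disjoint linked regular canals in $\Sp^3$ satisfy $\ell_1\ell_2\geq8\pi^2$ and $\ell_1+\ell_2\geq4\sqrt2\,\pi$. Each equality holds only for the two canals of a M\"obius image of the Clifford torus.
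\end{coro}

\section{Linked domains}\label{sectiondomains}
Let $\Omega\subset\Sp^n$ be an open set omitting at least two points. Every ball contained in $\Omega$ has its Poincar\'e metric of curvature $-1$. The {\em Kulkarni--Pinkall metric} of $\Omega$ is the pointwise infimum of these metrics. At each $z\in\Omega$ the infimum is attained by a unique ball, which depends continuously on $z$ (see \cite{KP}). We call it the {\em extremal ball} at $z$. If $z$ is sent to infinity, it is the exterior of the smallest Euclidean ball containing the complement of $\Omega$.

In a round metric, consider a ball of radius $r$ and a point at distance $d$ from its center. The ratio of the Poincar\'e length element to the round one at this point is
\begin{equation}\label{poincare}
\frac{\sin r}{\cos d-\cos r}\geq\cot\frac r2 ,
\end{equation}
with equality only at the center.

\begin{theorem}\label{domains}
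Let $\Omega_1,\Omega_2\subset\Sp^n$ be disjoint open sets. Let $\Gamma_i:M_i^{k_i}\to\Omega_i$ be smooth immersions of closed connected oriented manifolds, with $k_i\geq1$, $k_1+k_2=n-1$, and non-zero linking number. Write the volume of $\Gamma_i$ in the Kulkarni--Pinkall metric of $\Omega_i$ as $\omega_{k_i}R_i^{k_i}$. Then $R_i>1$ and
\[
(R_1-1)(R_2-1)\geq2 .
\]
Equality holds iff, in some round metric, $\Gamma_1,\Gamma_2$ are diffeomorphisms onto two great spheres at distance $\pi/2$, and $\Omega_1,\Omega_2$ are their open neighborhoods of radii $r$ and $\pi/2-r$, for some $r\in(0,\pi/2)$.
\end{theorem}
\begin{proof}
Let $\sigma_i(x)$ be the extremal ball of $\Omega_i$ at $\Gamma_i(x)$. These two families are disjoint and linked, so $\rho_1+\rho_2\leq\pi/2$.

Take a smooth lift $y_i$ of $\Gamma_i$ to the future light cone. Then $\esc{y_i}{\sigma_i}>0$, and after multiplying $y_i$ by a constant we have $\esc{y_i}{\sigma_i}\geq1$. The vector $y_i-\sigma_i$ is now time-like and has negative product with $y_i$, so \eqref{companion} holds. Proposition \ref{metric} gives a metric $p_i$ in which $\Gamma_i$ has volume at least $\omega_{k_i}$, and in which the balls of $\sigma_i$ have radius at most $\rho_i$. By \eqref{poincare},
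\[
R_i\geq\cot\frac{\rho_i}2>1 .
\]
The function $(\cot\frac{\rho_1}2-1)(\cot\frac{\rho_2}2-1)$ is strictly decreasing in each variable on $(0,\pi/2)^2$, and it equals $2$ when $\rho_1+\rho_2=\pi/2$. This proves the inequality.

Suppose that equality holds. Then $\rho_1+\rho_2=\pi/2$. Moreover, in the metric $p_i$, the map $\Gamma_i$ is a diffeomorphism onto a great sphere, and $\sigma_i(x)$ has center $\Gamma_i(x)$ and radius $\rho_i$. So the $\sigma_i$ are round tubes. By the proof of Proposition \ref{thickness}, $p_1=p_2$ and the two great spheres are at distance $\pi/2$. The open sets $\Omega_i$ are disjoint and contain the two sides of the cyclide, so they coincide with these sides.

Conversely, the neighborhood of radius $r<\pi/2$ of a great sphere contains no ball of radius larger than $r$. By \eqref{poincare}, the great sphere has $R=\cot(r/2)$, and equality follows.
\end{proof}

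\begin{remark}
Let $T\subset\Sp^3$ be an open solid torus with smooth boundary, knotted or not, and let $T^*$ be its exterior. Let $s(T)$ and $s(T^*)$ be the infima of the Kulkarni--Pinkall lengths of homologically non-trivial closed curves in $T$ and in $T^*$. Two such curves are always linked, so
\[
(s(T)-2\pi)(s(T^*)-2\pi)\geq8\pi^2,\qquad
\min\Big\{\frac1{s(T)},\frac1{s(T^*)}\Big\}\leq\frac{\sqrt2-1}{2\pi}.
\]
The Clifford torus gives equality in both. The Freedman--He conjecture, as stated in \cite{GP}, is the second inequality with $1/s$ replaced by the conformal capacity.
\end{remark}

\section{Conformal torsion}
Let $\Gamma$ be a smooth closed curve in $\Sp^3$ without vertices or spherical points. This means that no circle has contact of order $3$ with $\Gamma$, and that no sphere has contact of order $4$. By \cite[\S\S 5--6]{LS}, the osculating spheres of $\Gamma$ can be oriented so as to form a closed almost regular canal, whose length is
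\[
\mathcal T(\Gamma)=\int_\Gamma|T|\,dt .
\]
Here $T$ is the conformal torsion and $t$ the conformal arc-length (cf.\ \cite{CSW}). It was shown in \cite{LS} that $\mathcal T\geq2\pi$. For links, Theorem \ref{main} gives the following.

\begin{coro}\label{torsion}
Let $\Gamma_1,\Gamma_2$ be two such curves with non-zero linking number. If no osculating sphere of $\Gamma_1$ meets an osculating sphere of $\Gamma_2$, then
\[
\Big(\frac{2\pi}{\mathcal T(\Gamma_1)}\Big)^2+\Big(\frac{2\pi}{\mathcal T(\Gamma_2)}\Big)^2<1 .
\]
The constant $1$ is optimal.
\end{coro}
\begin{proof}
Choose the signs of the two osculating canals so that one pair of closed balls is disjoint. Since the boundary spheres never meet, all pairs of closed balls are disjoint, by connectedness. Each $\Gamma_i$ is homotopic to the curve of centers within these closed balls, so the canals are linked. Theorem \ref{main} applies. Equality is excluded, because the spheres of the two canals of a cyclide touch.

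For optimality, put $\alpha=\cos r$ and $\beta=\sin r$ with $r\in(0,\pi/2)$. For an integer $N\geq2$, consider the curve $\gamma(\tau)=(\alpha e^{i\tau},\beta e^{iN\tau},1)$ in $\mathbb C^2\times\R$. Its derivatives of orders $0$ to $3$ are linearly independent, and they are orthogonal to the unit vector
\[
\sigma(\tau)=\frac{\big(\beta N^2e^{i\tau},\,-\alpha e^{iN\tau},\,\alpha\beta(N^2-1)\big)}{\alpha^2+\beta^2N^2},
\]
while the fourth derivative is not. So the curve has no vertices or spherical points, and $\sigma$ is its osculating canal. The length of $\sigma$ is $2\pi N/\sqrt{\alpha^2+\beta^2N^2}$. As $N\to\infty$, this tends to $2\pi/\sin r$, and $\sigma$ converges uniformly to the round tube of radius $r$ about the first coordinate circle. Take one such curve with $r=r_1$, and another with $r=r_2$ and the two complex coordinates exchanged. If $r_1+r_2<\pi/2$ and $N$ is large, they satisfy the hypotheses. The left hand side tends to $\sin^2r_1+\sin^2r_2$, which can be arbitrarily close to $1$.
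\end{proof}

Our argument uses only that the linking number $\mathrm{lk}$ is not zero, which leaves a natural question. Do two disjoint regular canals in $\Sp^3$ always satisfy
\[
\ell_1\ell_2\geq8\pi^2\,|\mathrm{lk}|\ ?
\]
Multiple covers of the two canals of the Clifford torus would give equality.

\end{document}
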